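\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\indicator}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the finiteness of the moments\\ of the measure of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the criterion of Armentano, Aza\"is, Dalmao, Le\'on and Mordecki for the number of crossings of a $C^k$ process to have a finite moment of order $p$.
It consists in taking expectations in one deterministic inequality, which follows from Rolle's theorem and convexity.
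As a by-product the range of $p$ is enlarged, and becomes optimal up to its endpoint.
The original statement needs two corrections, concerning the local form of its density hypothesis and its explicit constants.
We give counterexamples and prove the corrected statements.
\end{abstract}

\section{Introduction}
The size of a level set is one of the basic random variables attached to a smooth random process or field.
Its law is seldom known, and a first question is which of its moments are finite.
The formulas that go back to Kac \cite{kac} and Rice express these moments as integrals (see \cite{aw}), but the convergence of the integrals is a delicate matter.
For smooth non-degenerate Gaussian fields it was established by Gass \& Stecconi \cite{gs} and by Ancona \& Letendre \cite{al}.

Outside the Gaussian setting, the standard approach is that of Nualart \& Wschebor \cite{nw}; see also \cite[Th.~3.6]{aw}.
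A smooth function with many zeros must be small, and a random variable with a bounded density is rarely small.
The same principle underlies the overcrowding estimates of \cite{priya}.
Armentano, Aza\"is, Dalmao, Le\'on and Mordecki \cite[Th.~2.1]{adlm} applied it to the vector $(X,X',\dots,X^{(h)})$.
They consider a $C^k$ process for which this vector has a bounded density and $\sup|X^{(k)}|$ has a finite moment of order $m$.
Their theorem gives a finite $p$-th moment for the number of crossings when
\begin{equation}\label{eq:old}
p<\left(k-\frac h2-\frac1{h+1}\right)\left(\frac1m+\frac1{h+1}\right)^{-1},
\end{equation}
together with an explicit bound.
The proof estimates every tail probability of the number of crossings.
It uses Lagrange interpolation, a union bound over a grid and Chebyshev's inequality, and it ends by choosing a parameter so that two series converge.

The proof given here has no interpolation formula, grid, tail probability or series.
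We bound the number of zeros of each path by an integral along that path (Lemma \ref{lemma:path}), and probability enters only through Tonelli's theorem.
The term $-1/(h+1)$ in \eqref{eq:old} disappears.

Two points of \cite[Th.~2.1]{adlm}, which we quote from the arXiv version, cannot be kept as printed.
\begin{itemize}
\item[-] Finiteness is asserted when the density is bounded only near one point.
This is true if $h<k$ and $p\le m(k-h+1)$, as we prove, and it is false in all the other cases (Example \ref{ex:local}).
\item[-] The explicit bound is false with the printed constants (Example \ref{ex:constants}).
Theorem \ref{theorem:main} gives a bound of the same form with different constants.
Proposition \ref{prop:constants} gives constants at least as good as those which the argument of \cite{adlm} produces once its lost factors are restored.
\end{itemize}

The smallness of a function near its zeros, and the comparison of $\sup|X^{(k)}|$ with a power of the scale, are taken from \cite{nw,adlm}.
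Counting intervals by charging each of them to an integral is the idea of \emph{continuous amortization}, introduced by Burr, Krahmer \& Yap \cite{bky} to analyse bisection algorithms (see also \cite{burr}).
Cucker, Erg\"ur \& Tonelli-Cueto \cite{cet} applied it to random polynomials.
Our contribution is to use this idea for crossings, with an integrand that has a finite Lebesgue integral in the space of values of $(X,\dots,X^{(h)})$.

Section \ref{section:main} contains the theorem and its complete proof.
The rest of the paper is complementary.
Section \ref{section:examples} gives the examples, Section \ref{section:constants} refines the constants, and Section \ref{section:fields} passes to random fields.

\section{Processes from $\R$ to $\R$}\label{section:main}
The idea is already visible in the simplest case.
Suppose that $|f^{(k)}|\le1$ and that $f$ has $k$ zeros in an interval $J$.
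Then $|f|\le|J|^k$ on the whole of $J$, so that
\[
\int_J|f(t)|^{-1/k}\,dt\ge1 .
\]
Each group of $k$ consecutive zeros thus contributes one unit to the integral of $|f|^{-1/k}$.
If $f$ is a random path with bounded one-dimensional densities, this integral has a finite expectation, because $|x|^{-1/k}$ is integrable at the origin.
For higher moments we include the derivatives and take the exponent close to $-1$.
\bigskip

Let $X$ be a real valued process on a bounded interval $I$ of length $|I|>0$.
For $u\in\R$ put
\[
N_u=\#\{t\in I\colon X(t)=u\},
\]
and write $|\cdot|_\infty$ for the supremum norm on $I$.
Fix integers $k\ge2$ and $0\le h\le k$, and a real number $m>0$.
The hypotheses are those of \cite{adlm}.
\begin{itemize}
\item[(H1)] $X$ has $C^k$ paths.
\item[(H2)] $\E\big(|X^{(k)}|_\infty^m\big)\le D_m<\infty$.
\item[(H3)] For every $t\in I$, the vector $(X(t),\dots,X^{(h)}(t))$ has a density, which is at most $C$ on a fixed neighborhood of $(u,0,\dots,0)$.
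\item[(H4)] For every $t\in I$, this density is at most $C$ on all of $\R^{h+1}$.
\end{itemize}
Define
\[
S=\sum_{j=0}^h(k-j)=(h+1)\left(k-\frac h2\right),
\qquad
p_*=\left(k-\frac h2\right)\left(\frac1m+\frac1{h+1}\right)^{-1}.
\]
Every $p$ that satisfies \eqref{eq:old} is smaller than $p_*$.

\begin{theorem}\label{theorem:main}
Assume {\rm(H1)} and {\rm(H2)}. Let $1\le p<p_*$, so that $\eps:=S-p-(h+1)p/m$ is positive.
\begin{itemize}
\item[\rm(a)] Under {\rm(H4)},
\begin{equation}\label{eq:main}
\E(N_u^p)\le(k-1)^p+(2k-2)^p\left(D_m+\Big(\frac{4k(h+1)}{\eps}\Big)^{h+1}C|I|^S\right).
\end{equation}
\item[\rm(b)] Under {\rm(H3)}, if $h<k$ and $p\le m(k-h+1)$, then $\E(N_u^p)<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}[Large $m$]
If (H1) and (H4) hold and (H2) holds for every $m$, all moments of order $p<S$ are finite.
Condition \eqref{eq:old} gives $p<S-1$.
\end{remark}

\begin{remark}[Small $h$]
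For $h=0$ the range is $p<mk/(m+1)$, instead of $p<m(k-1)/(m+1)$.
For $h\le1$ the two provisos in (b) hold automatically, since $k\ge2$ and $p_*<m(k-h/2)$.
\end{remark}

We first define the integrand. Put $\eta=\eps/(k(h+1))\in(0,1)$ and
\[
\varphi(x)=\min\big(|x|^{-1+\eta},|x|^{-1-\eta}\big),
\qquad
\Phi(x_0,\dots,x_h)=\prod_{j=0}^h\varphi(x_j),
\]
with $\varphi(0)=\infty$.
The function $\varphi$ decreases with $|x|$, and its integral over $\R$ is $4/\eta$.
Let $e_j=k-j-p/m$ for $0\le j\le k$.
Then $e_0+\dots+e_h=p+\eps$, and $|e_j|\le k$ because $p/m<k$.
Hence, for $0<r\le1$,
\begin{equation}\label{eq:phi}
\Phi(r^{e_0},\dots,r^{e_h})=\prod_{j=0}^hr^{-e_j+\eta|e_j|}\ge r^{-p-\eps+\eta k(h+1)}=r^{-p}.
\end{equation}

\begin{lemma}\label{lemma:path}
Let $|I|=1$ and let $f\in C^k(I)$ have $N\le\infty$ zeros.
Write $M=|f^{(k)}|_\infty$ and $F=(f,f',\dots,f^{(h)})$. Then
\[
N^p\le(k-1)^p+(2k-2)^p\left(M^m+\int_I\Phi(F(t))\,dt\right).
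\]
\end{lemma}
\begin{proof}
Let $J\subset I$ be an interval of length $r$ that contains $k$ zeros. We claim that
\begin{equation}\label{eq:charge}
r^{1-p}\le\int_J\big(M^m+\Phi(F(t))\big)\,dt .
\end{equation}
This is clear if $M^m\ge r^{-p}$, so suppose that $M<r^{-p/m}$.
By Rolle's theorem, each of $f,f',\dots,f^{(k-1)}$ vanishes somewhere in $J$.
Integrating successively from these points gives
\begin{equation}\label{eq:rolle}
|f^{(j)}|\le Mr^{k-j}\le r^{e_j}\quad\text{on }J,\qquad 0\le j\le k.
\end{equation}
By \eqref{eq:phi}, $\Phi(F)\ge r^{-p}$ on $J$, and \eqref{eq:charge} follows.

Now let $n\ge1$ be an integer with $N>n(k-1)$.
Choose $n(k-1)+1$ zeros and cut at every $(k-1)$-th of them, starting with the first.
This gives $n$ closed intervals with disjoint interiors, each containing $k$ zeros.
Their lengths $r_i$ have sum at most $1$, so the convexity of $r\mapsto r^{1-p}$ and \eqref{eq:charge} give
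\[
n^p\le\sum_{i=1}^nr_i^{1-p}\le M^m+\int_I\Phi(F(t))\,dt.
\]
If the right side is finite, then either $N\le k-1$, or there is a largest such $n$ and $N\le(n+1)(k-1)\le n(2k-2)$.
\end{proof}

Part (b) requires an integrand that vanishes outside the cube $Q=[-1,1]^{h+1}$.

\begin{lemma}\label{lemma:local}
If $h<k$ and $p\le m(k-h+1)$, Lemma \ref{lemma:path} holds with $\Phi\indicator_Q$ in place of $\Phi$.
\end{lemma}
\begin{proof}
We only have to check \eqref{eq:charge} when \eqref{eq:rolle} holds.
By assumption $e_j\ge0$ for $j<h$, so $|f^{(j)}|\le1$ on $J$ for these $j$.
If also $e_h\ge0$, then $F\in Q$ on $J$ and nothing changes.

If $e_h<0$, take a zero $z\in J$ of $f^{(h)}$.
The points of $J$ within distance $r^{1-e_h}\le r$ of $z$ form an interval of length at least $r^{1-e_h}$.
There $|f^{(h)}|\le1$, because $|f^{(h+1)}|\le r^{e_h-1}$ on $J$. Hence $F\in Q$ and $\varphi(f^{(h)})\ge1$ on that interval.
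Since $r^{-e_h}\ge\varphi(r^{e_h})$, we get from \eqref{eq:phi}
\[
\int_J(\Phi\indicator_Q)(F(t))\,dt\ge r^{1-e_h}\prod_{j<h}\varphi(r^{e_j})\ge r\,\Phi(r^{e_0},\dots,r^{e_h})\ge r^{1-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $t_0$ be the left endpoint of $I$, and replace $X$ by $|I|^{-k}(X(t_0+|I|t)-u)$.
The number of crossings and $D_m$ are unchanged, and $C$ becomes $C|I|^S$.
We may therefore assume that $|I|=1$ and $u=0$. Under (H4),
\[
\E\,\Phi\big(X(t),\dots,X^{(h)}(t)\big)\le C\int_{\R^{h+1}}\Phi=C\,(4/\eta)^{h+1}
\qquad(t\in I).
\]
Taking expectations in Lemma \ref{lemma:path} gives (a), by Tonelli's theorem.
For (b), multiply $X$ by a constant so large that the neighborhood in (H3) contains $Q$, and use Lemma \ref{lemma:local} in the same way.
\end{proof}

\section{Examples}\label{section:examples}
The first two examples use a random frequency, as does \cite[Ex.~3.1]{adlm}.
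Take $I=[0,1]$ and $u=0$. Let
\[
T(s)=\sum_{i=1}^{k+1}(\xi_i\cos is+\xi_i'\sin is),
\]
where the vector of coefficients is uniform on a centered Euclidean ball, so small that $|T^{(j)}|\le1/4$ for $0\le j\le k$.
Translations rotate the coefficients, so $T$ is stationary.
These trigonometric polynomials are the solutions of a linear differential equation of order $2k+2$, so the linear map from the coefficients to $(T(0),\dots,T^{(h)}(0))$ is onto.
Thus $(T(s),\dots,T^{(h)}(s))$ has a density bounded by a constant $c$ that does not depend on $s$.

Let $\omega$ be a random positive integer.
Let $g$ be a possibly random $C^k$ function with
\[
g(s+\pi)=-g(s),\qquad\max|g|\ge1/2,\qquad|g^{(k)}|\le1,
\]
and suppose that $(\omega,g)$ is independent of $T$. For $\beta\ge0$ put
\[
X(t)=\omega^{\beta-k}\big(g(\omega t)+T(\omega t)\big).
\]
The function $g+T$ changes sign between the successive points $s_0+i\pi$, where $s_0$ maximizes $|g|$. Therefore
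\[
N_0\ge\omega/\pi-2,\qquad|X^{(k)}|_\infty\le2\omega^\beta .
\]
Given $(\omega,g)$, the vector $(X(t),\dots,X^{(h)}(t))$ has a density bounded by $c\,\omega^{S-(h+1)\beta}$.

\begin{example}[{\bf The exponent is optimal}]
Take $g=\sin$ and $\beta=p_*/m$, so that $m\beta=S-(h+1)\beta=p_*$.
Choose $\omega$ with $\E(\omega^{p_*})<\infty$ and no finite moment of higher order.
Then (H1), (H2) and (H4) hold, and $\E(N_0^p)=\infty$ for every $p>p_*$.
We do not decide the case $p=p_*$.
\end{example}

\begin{example}[{\bf The provisos in (b) are necessary}]\label{ex:local}
Suppose first that $h\ge1$ and $p>m(k-h+1)$.
Take $g=\sin$ and $\beta=k-h+1$, with $\E(\omega^{m\beta})<\infty$ and $\E(\omega^p)=\infty$.
At every $t$, one of $|X^{(h-1)}(t)|$ and $|X^{(h)}(t)|$ is at least $1/\sqrt2-1/4$, so the density vanishes near the origin.
Hence (H1)--(H3) hold, while $\E(N_0^p)=\infty$.
This covers, for instance, $(k,h,m,p)=(7,6,1,3)$, for which the right side of \eqref{eq:old} is $27/8$.

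Suppose next that $h=k$. For $0<\delta\le1$, let $g_\delta$ be the function with
\[
g_\delta(s+\pi)=-g_\delta(s),\qquad g_\delta^{(k)}(s)=\max\big(-1,\min(1,\delta^{-1}\sin s)\big).
\]
Integrating by parts $k$ times,
\[
\pi\le\int_0^{2\pi}g_\delta^{(k)}(s)\sin s\,ds\le4\max|g_\delta| ,
\]
so $\max|g_\delta|\ge1/2$.
Take $\beta=0$, $\delta=\omega^{-S}$ and $g=g_\delta(\cdot+\theta)$, with $\theta$ uniform on $[0,2\pi]$ and independent of $(\omega,T)$.
Then $|X^{(k)}(t)|\ge3/4$ unless $|\sin(\omega t+\theta)|<\delta$, an event whose probability given $\omega$ is at most $\delta$.
On the set $\{|x_k|<3/4\}$ the density is therefore at most $\E(\delta\,c\,\omega^S)=c$.
So (H1)--(H3) hold for every $m$, and yet $\E(N_0)=\infty$ if $\E(\omega)=\infty$.

In the proof in \cite{adlm}, the vector of derivatives is confined to a box whose last side has order $a^{\alpha-(k-h)}$ as $a\to\infty$.
This side need not tend to zero, which is why (H3) does not always suffice.
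\end{example}

\begin{example}[{\bf The printed constants}]\label{ex:constants}
For $h=0$ and $p=1$, the bound stated in \cite[Th.~2.1]{adlm} is
\[
\E(N_u)\le k-1+D_m\,\zeta(m\alpha)+C|I|^k\,\frac{2^{1-k}}{(k!)^2}\,\zeta(k-1-\alpha),
\qquad\frac1m<\alpha<k-2,
\]
where $\zeta$ is Riemann's function.
Take $k=5$, $m=2$, $\alpha=1$, $I=[-1,1]$ and
\[
X(t)=\frac{16t^5-20t^3+5t+\xi}{2^5\,5!},\qquad\xi\text{ uniform on }(-1,1).
\]
The Chebyshev polynomial in the numerator takes each value of $(-1,1)$ five times on $I$, so $N_0=5$.
We have $X^{(5)}=1/2$, $D_2=1/4$ and $C=2^4\,5!$.
The printed bound equals $4+\frac14\zeta(2)+\frac4{15}\zeta(3)<4.74$.
\end{example}

\section{Explicit constants}\label{section:constants}
Throughout this section put
\[
K=\frac{2^{h+1-S}\,C|I|^S}{\prod_{j=0}^h(k-j)!}.
\]
In the proof in \cite{adlm}, each index $a$ accounts for $k-1$ values of $N_u$.
When all the factors are kept, that proof gives, for integers $p\ge1$ and $\frac pm<\alpha<\frac{S-1-p}{h+1}$,
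\begin{equation}\label{eq:repaired}
\E(N_u^p)\le(k-1)^p\left(1+p\sum_{a=1}^\infty(a+1)^{p-1}\Big(D_m\,a^{-m\alpha}+K\,a^{1-S+(h+1)\alpha}\Big)\right).
\end{equation}
The coefficients in \eqref{eq:main} can be larger than these, since no effort was made to keep them small.
Two changes to Lemma \ref{lemma:path} remove this loss: we choose the intervals by bisection, and we evaluate at their midpoints instead of integrating.

\begin{proposition}\label{prop:constants}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H4)}.
Let $p\ge1$ and $\alpha\ge p/m$ be such that $\sigma:=S-p-(h+1)\alpha$ is positive. Then
\begin{equation}\label{eq:refined}
\E(N_u^p)\le(k-1)^p\left(1+A\,D_m+\frac{2^p-1}{1-2^{-\sigma}}\,K\right),
\qquad A=\sup_{n\ge0}\frac{2^{(n+1)p}-1}{2^{nm\alpha}}\le2^p .
\end{equation}
For the values of $p$ and $\alpha$ allowed in \eqref{eq:repaired}, this implies \eqref{eq:repaired}.
\end{proposition}
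\begin{proof}
As before, let $|I|=1$, $u=0$ and $M=|X^{(k)}|_\infty$.
Given a finite set of zeros, start from $I$ and bisect every interval that contains $k$ of them.
The procedure stops with some number $n$ of cells, so the set has at most $(k-1)n$ points.
By convexity, $n^p$ is at most the sum of $|J|^{1-p}$ over the cells $J$.
This sum starts at $1$, and bisecting $J$ increases it by $(2^p-1)|J|^{1-p}$. Therefore
\[
N_0^p\le(k-1)^p\Big(1+(2^p-1)\sum_J|J|^{1-p}\Big),
\]
where $J$ runs over the dyadic subintervals of $I$ that contain at least $k$ zeros.

Consider first the terms with $|J|^{-\alpha}<M$.
If there are any, let $\nu$ be the largest integer with $2^{\nu\alpha}<M$.
They contribute at most
\[
(2^p-1)\sum_{i=0}^\nu2^{ip}=2^{(\nu+1)p}-1\le AM^m .
\]

For any other term, let $t$ be the midpoint of $J$. Then
\[
|X^{(j)}(t)|\le\frac{M(|J|/2)^{k-j}}{(k-j)!}\le\frac{|J|^{-\alpha}(|J|/2)^{k-j}}{(k-j)!},\qquad0\le j\le h.
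\]
The first inequality is classical, and trivial for $j=k$.
For $j<k$, let $P$ be the monic polynomial whose roots are $k-j$ distinct zeros of $X^{(j)}$ in $J$.
If $P(t)\ne0$, write $X^{(j)}(t)=\lambda P(t)$.
Then $X^{(j)}-\lambda P$ has $k-j+1$ zeros, and Rolle's theorem gives $(k-j)!\,|\lambda|\le M$.

By (H4), the vector of derivatives at $t$ lies in this box with probability at most $K|J|^{p+\sigma}$.
Summing over all dyadic $J$, these terms contribute in expectation at most
\[
(2^p-1)K\sum_J|J|^{1+\sigma}=\frac{(2^p-1)K}{1-2^{-\sigma}} .
\]
This proves \eqref{eq:refined}.

We now compare with \eqref{eq:repaired}, where $m\alpha>p$ and $\sigma>1$.
For $p\ge2$ we have $A\le p2^{p-1}$, the first term of the coefficient of $D_m$.
For $p=1$ we use
\[
(2^{n+1}-1)2^{-nm\alpha}\le1+(2^n-1)2^{-nm\alpha}\le\sum_{a\le2^n}a^{-m\alpha}.
\]
Finally put $y=1/(2^\sigma-1)\in(0,1)$.
The coefficient of $K$ in \eqref{eq:refined} is $(2^p-1)(1+y)$.
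In \eqref{eq:repaired} it is at least $p2^{p-1}+py$, as one sees by keeping only $a=1,2,4,\dots$
Both expressions are affine in $y$.
At $y=0$ and $y=1$ the required inequalities are $2^p-1\le p2^{p-1}$ and $2^{p+1}-2\le p2^{p-1}+p$.
They hold for $p=1,2,3$ by inspection, and for $p\ge4$ because $p2^{p-1}\ge2^{p+1}$.
\end{proof}

\section{Random fields from $\R^d$ and $S^d$ to $\R$}\label{section:fields}
The passage to fields is that of \cite{aagl} and \cite[Sec.~5]{adlm}.
Let $d\ge2$, and let $W$ be an open ball of radius $a$ in $\R^d$ or the unit sphere $S^d$.
Let $\mu$ be the normalized invariant measure on the chords of the ball, or on the great circles of the sphere.
Crofton's formula \cite[3.2.26, 3.2.48]{federer} states that every $C^1$ hypersurface $B\subset W$ satisfies
\[
\mathcal H_{d-1}(B)=c_W\int\#(B\cap\ell)\,d\mu(\ell).
\]
Here $c_W=a^{d-1}\pi^{d/2}/\Gamma(d/2)$, with $a=1$ for the sphere.

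\begin{corollary}
Let $X$ be a $C^k$ random field on $W$.
Suppose that its restrictions to the chords, or to the great circles, parametrized by arc length, satisfy {\rm(H2)} and {\rm(H4)} with common constants.
Let $B_u=\{t\in W\colon X(t)=u,\ \nabla X(t)\ne0\}$, which is the whole level set when $u$ is a regular value.
For $1\le p<p_*$, the moment $\E\big(\mathcal H_{d-1}(B_u)^p\big)$ is at most $c_W^p$ times the right side of \eqref{eq:main}, with $|I|=2a$ for the ball and $|I|=2\pi$ for the sphere.
\end{corollary}
\begin{proof}
The set $B_u$ is a $C^1$ hypersurface. By Jensen's inequality and Tonelli's theorem,
\[
\E\big(\mathcal H_{d-1}(B_u)^p\big)\le c_W^p\int\E\big(\#(B_u\cap\ell)^p\big)\,d\mu(\ell).
\]
Apply Theorem \ref{theorem:main}(a) on each $\ell$.
\end{proof}

\end{document}
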